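\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\C}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\textbf{The Primitive Generalized Fermat Equation}\\[1mm]
$x^3+y^5=z^7$\\[3mm]\large A proof by trace forms and Kummer descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
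\maketitle

\begin{abstract}
We give a shorter proof that $x^3+y^5=z^7$ has no solution in nonzero coprime
integers. Results of Dahmen--Siksek and Putz leave seven septic fields to be
excluded, and Chocian excluded them by a large machine computation. Starting
from the same reduction, we exclude them by hand.

For the exceptional field, the trace form yields an integer that would have to
equal $\pm5$ and be congruent to $-1$ modulo $12$. The six pure fields are
treated together, by a $7$-adic descent in a rigid local system of rank two.
The descent ends with an unramified cyclic extension of $\Q$ of degree seven.
Neither argument needs a Mordell--Weil group, a Coleman integral or a Hecke
matrix.
\end{abstract}

\begin{quote}\small
\textit{2020 Mathematics Subject Classification.} Primary 11D41; Secondary
11E12, 11F80, 11R18.\par
\textit{Keywords.} Generalized Fermat equations; trace forms; spinor norms;
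rigid local systems; Kummer theory.
\end{quote}

\section{Introduction: the known reduction and a shorter completion}

\subsection{The equation and the theorem}

\begin{theorem}\label{thm:main}
The equation $x^3+y^5=z^7$ has no solution in nonzero coprime integers.
\end{theorem}

We put $(X,Y,Z)=(y,x,z)$. From now on a \emph{solution} is a triple of nonzero,
pairwise coprime integers, of any signs, with
\[
X^5+Y^3=Z^7 .
\]
Coordinates equal to $\pm1$ need no separate treatment.

\subsection{Prior work}

Dahmen and Siksek \cite{DS} attached an \'etale algebra of degree seven to each
solution and showed that it is a field. Putz \cite{Putz} showed that only seven
fields can occur. Six are pure, and the seventh is called exceptional.

Chocian \cite{Cho} proved Theorem~\ref{thm:main} by excluding these fields. For
the pure fields he finds the relevant points on a plane quartic over
$\Q(\sqrt{-7})$. This takes a $2$-descent through a number field of degree
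$56$, a Mordell--Weil sieve and $23$-adic Coleman integration. For the
exceptional field he decomposes Hecke modules over $\Q(\sqrt5)$ at four levels,
the largest being $3^3(\sqrt5)^3$. The supporting archive is about $300$
megabytes.

Chiba \cite[\S1.3]{Chiba} reports that OpenAI released a Lean proof of Beal's
conjecture on 15 December 2026. That statement contains
Theorem~\ref{thm:main}. We have not examined the formal proof and make no use
of it.

\subsection{What is new here}

We keep Chocian's starting point and replace both of his exclusions. None of
his own lemmas or computations is used.
\begin{enumerate}
\item[(i)] The exceptional field is excluded by linear algebra and
congruences. Modular forms play no part.
\item[(ii)] The pure fields are excluded by a single infinite descent. It uses
modularity once, at a level where the cusp forms have dimension one.
\end{enumerate}
We do not reprove the reduction to seven fields, which is itself
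computer-assisted. Every calculation after that reduction is printed below.

\subsection{Proof map}

\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.24\textwidth}
>{\raggedright\arraybackslash}p{.32\textwidth}
>{\raggedright\arraybackslash}p{.36\textwidth}@{}}
\toprule
stage & in \cite{Cho} & in this paper\\
\midrule
reduction to seven fields & from \cite{DS,Putz}, partly recomputed
 & from \cite{DS,Putz}\\
modularity, level lowering & cited & cited\\
exceptional field & Hecke modules at four levels
 & three $3\times3$ matrices, modulo $3$ or $4$\\
pure fields & genus-three descent, sieve, Coleman integration
 & Kummer theory and two nonzero residues modulo $7$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{How the argument works}

The exceptional field already arises from the parameter $32/81$, which does not
come from a solution. A solution would give a second generator of the same
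field. Each generator determines an isotropic subspace for the trace form.
Comparing the two subspaces gives a rational square class, and its local values
are incompatible.

The pure fields are harder, because the trivial triple $(-1,1,0)$ survives
every finite test. We first show that a solution is $7$-adically close to a
trivial triple. We then compare the two through a tower of covers. Locally at
$7$, they first differ by an unramified extension of degree seven. Globally,
Kummer theory shows that they cannot differ any earlier. So that extension
would exist over $\Q$.

Throughout, $v_\ell(\ell)=1$, and $G_K$ is the absolute Galois group of $K$. We
fix a decomposition group $G_\ell\subset G_\Q$ for each prime $\ell$.

\section{The degree-seven algebra}

\paragraph{Provenance.}
The two cited results in this section predate \cite{Cho}. We quote them in the
form recorded there.

For a solution put
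\[
\Phi(T)=15T^7-35T^6+21T^5,\qquad \eta=X^5/Z^7,\qquad
A_\eta=\Q[T]/(\Phi(T)-\eta).
\]
We shall use the identities
\[
\Phi'(T)=105T^4(T-1)^2,\qquad \Phi(T)-1=(T-1)^3q(T),
\]
where $q(T)=15T^4+10T^3+6T^2+3T+1$.

\begin{theorem}[{\cite[Theorem~1]{DS}, \cite[Theorem~3.50]{Putz}}]
\label{thm:input}
Every solution satisfies one of
\[
\textup{(I)}\ \ 30\mid Z,\ \ 7\nmid XY;\qquad\qquad
\textup{(II)}\ \ 2\nmid Z,\ \ 3\nmid XYZ,\ \ 5\nmid YZ,\ \ 7\mid Y.
\]
Moreover $A_\eta$ is isomorphic to $\Q(\sqrt[7]{3^a5})$ with $1\le a\le6$, or
to the exceptional field $\Q[x]/(x^7-483x^2+3955x-3945)$.
\end{theorem}

The exceptional field is $A_{\eta_0}$ with $\eta_0=32/81$ \cite{Zer}.
Explicitly, if $\Phi(T_0)=\eta_0$ and $s=2/T_0$, one may take
\[
x=-\frac{s\,(s^4-3s^3+3s^2-36s+54)}{27(s-2)^2}.
\]
In case (II), the Newton polygon shows that $\Phi-\eta$ has a root in $\Q_3$.
The pure fields are totally ramified at $3$. Hence
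\begin{equation}\label{eq:II}
A_\eta\simeq A_{\eta_0}\quad\text{in case (II).}
\end{equation}

\section{The exceptional field}\label{sec:exc}

\paragraph{Provenance.}
The invariant below is a form of the classical spinor norm. The link between
trace forms and double covers of symmetric groups goes back to Serre
\cite{Serre}. We have not seen it applied to this equation before.

\subsection{Isotropic frames}

Let $(W,B)$ be a nondegenerate six-dimensional quadratic space over a field $k$
of characteristic zero. Suppose that it contains a \emph{Lagrangian}, that is,
a totally isotropic subspace of dimension three. The Lagrangians form two
families. Two of them are \emph{opposite}, meaning in different families,
exactly when their intersection has even dimension.

A \emph{frame} is a wedge $\omega=u_1\wedge u_2\wedge u_3$ of a basis of a
Lagrangian. For two frames put $\Delta(\omega,\omega')=\det(B(u_i,u_j'))$.

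\begin{lemma}\label{lem:frames}
There is a map $c$ from frames to $k^\times/k^{\times2}$ satisfying
$c(\lambda\omega)=\lambda c(\omega)$, with the following properties.
\begin{enumerate}
\item[(a)] If $\Delta(\omega,\omega')\ne0$, the frames are opposite and
$c(\omega)c(\omega')=\Delta(\omega,\omega')$. This rule determines all the
products $c(\omega)c(\omega')$, compatibly with extension of $k$.
\item[(b)] If $B(a,a')\ne0$, frames $u\wedge u'\wedge a$ and
$u\wedge u'\wedge a'$ are opposite, and their values of $c$ have product
$B(a,a')$. The reflection in a vector $v$ changes the family and multiplies $c$
by $-\frac12B(v,v)$.
\item[(c)] Let $k=\Q_\ell$ with $\ell$ odd, and let $\Lambda$ be a lattice that
is self-dual for $\lambda^{-1}B$. Call a frame \emph{primitive} if it is a
wedge of vectors of $\Lambda$ that are independent modulo $\ell$. Opposite
primitive frames have opposite reductions, and
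$v_\ell(c(\omega)c(\omega'))\equiv v_\ell(\lambda)\pmod2$.
\item[(d)] Let $k=\Q_\ell$ with $\ell$ odd, and let $\omega(z)$ be an analytic
family of frames on the closed unit disc. Then the family of $\omega(z)$ and
the class $c(\omega(z))$ are the same for all $z\in\Z_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $W$ with $\bigwedge^2k^4$, with $B$ the wedge product. The Lagrangians
of the first family are the spaces $\xi\wedge k^4$. The map
\[
(\xi\wedge a_1)\wedge(\xi\wedge a_2)\wedge(\xi\wedge a_3)
\longmapsto\det(\xi,a_1,a_2,a_3)\,\xi\otimes\xi
\]
identifies their frames with the rank-one symmetric tensors
$c\,\xi\otimes\xi$. Dually, frames of the second family are tensors
$c'\,\xi'\otimes\xi'$ with $\xi'$ a linear form. We normalize the sign so that
$\Delta=cc'\,\xi'(\xi)^2$. This defines $c$. Any two frames are joined by a
chain of transversal pairs, so (a) follows.

For (b), take a hyperbolic basis $e_i,f_i$. The frame
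$e_1\wedge(e_2+f_3)\wedge(e_3-f_2)$ has $\Delta=1$ against both
$f_1\wedge f_2\wedge f_3$ and $f_1\wedge e_2\wedge e_3$. Also
$e_1\wedge e_2\wedge e_3$ has $\Delta=1$ against $f_1\wedge f_2\wedge f_3$. So
$c(e_1\wedge e_2\wedge e_3)=c(f_1\wedge e_2\wedge e_3)$, which gives the first
assertion. For the second, choose $u,u'$ orthogonal to $v$. The reflection
sends $a$ to a vector $a'$ with $B(a,a')=-2B(a,v)^2/B(v,v)$.

For (c), the identification can be made integrally:
$(\Lambda,\lambda^{-1}B)\simeq\bigwedge^2\Z_\ell^4$. Primitive frames then have
$\xi,\xi'$ primitive and $c,c'$ units. Passing from $\lambda^{-1}B$ to $B$
multiplies $\Delta$ by $\lambda^3$.

For (d), the ring $\Q_\ell\langle z\rangle$ is a principal ideal domain. So
$\omega(z)=c(z)\,\xi(z)\otimes\xi(z)$ with $c(z)$ a unit. Such a unit is a
constant times a function congruent to $1$, and its square class is constant.
\end{proof}

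\subsection{The invariant}

Suppose that a solution satisfies (II). By \eqref{eq:II}, the field
$A=A_{\eta_0}$ has generators $T$ and $T_0$ with $\Phi(T)=\eta$ and
$\Phi(T_0)=\eta_0$. Let $W\subset A$ be the subspace of trace zero, with
$B(x,y)=\Tr(xy)$.

Euler's formula gives $\Tr(T^i/\Phi'(T))=0$ for $0\le i\le5$. So the elements
$p(T)/(T^2(T-1))$ with $\deg p\le2$ form a Lagrangian in $W$. It has the frame
\[
\omega_T=\frac1T\wedge\frac1{T^2}\wedge\frac1{T-1}.
\]
Let $D$ be the squarefree integer in the square class
\[
\eta(\eta-1)\,c(\omega_T)\cdot\eta_0(\eta_0-1)\,c(\omega_{T_0}).
\]
Note that $\eta_0(\eta_0-1)=-2\,(28/81)^2$.

\begin{lemma}\label{lem:at7}
The frames $\omega_T$ and $\omega_{T_0}$ are opposite, and $7\nmid D$.
\end{lemma}

\begin{proof}
The polynomial $q(1+S)=15S^4+70S^3+126S^2+105S+35$ is Eisenstein at $7$. When
$v_7(y)>\frac14$, Hensel's lemma describes the roots of $\Phi-1-35y^3$. Three
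are power series $1+y+\cdots$ in the three cube roots of $y^3$. The other four
are power series $\vartheta+\cdots$ in $y^3$, where $q(\vartheta)=0$.

Write $\eta=1+35y^3$ and $\eta_0=1+35y_0^3$. Then $v_7(y)=v_7(Y)-\frac13$ and
$v_7(y_0)=\frac13$. Thus $A\otimes\Q_7=K_3\times K_4$, where
$K_3=\Q_7(y)=\Q_7(y_0)$ and $K_4=\Q_7(\vartheta)$. The product $yy_0$ has
integral valuation and its cube lies in $\Q_7$, so $yy_0\in\Q_7$.

Replace $y$ by $zy$ in the power series for $T$, obtaining $T(z)$. For
$|z|\le1$, the frames $z\,\omega_{T(z)}$ form an analytic family. At $z=0$ it
takes the value
\[
(1,\vartheta^{-1})\wedge(1,\vartheta^{-2})\wedge(y^{-1},0).
\]
By Lemma~\ref{lem:frames}(d) we may replace $\omega_T$ by this frame. We do the
same for $T_0$.

The two roots $\vartheta$ so obtained may differ by the nontrivial automorphism
of $K_4$. Write $K_4=\Q_7(\lambda)$ with $\lambda^4\in\Q_7$ of valuation one.
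That automorphism acts as $-1$ on the hyperbolic plane
$\langle\lambda,\lambda^3\rangle$ and trivially on its complement. So it
preserves the family and multiplies $c$ by $-1$.

By Lemma~\ref{lem:frames}(b), the frames are opposite and
$c(\omega_T)c(\omega_{T_0})=\pm3/(yy_0)$. Since
$(\eta-1)(\eta_0-1)=35^2(yy_0)^3$, the valuation of $D$ is even.
\end{proof}

\begin{lemma}\label{lem:away}
No prime $\ell>7$ divides $D$, and $5\mid D$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice of integral elements of $W\otimes\Q_\ell$. For
$\ell>7$ the field $A$ is unramified, and $\Lambda$ is self-dual. Consider the
following triples, in which the third column names a local generator.
\[
\begin{array}{c|l|c}
\ell\nmid XYZ&1/T,\ \ 1/T^2,\ \ 1/(T-1)&T\\
\ell\mid X&X/T,\ \ X^2/T^2,\ \ 1/(T-1)&T/X\\
\ell\mid Y&1/T,\ \ 1/T^2,\ \ Y/(T-1)&(T-1)/Y\\
\ell\mid Z&1/(ZT),\ \ 1/(ZT)^2,\ \ 1/(Z^3T^2(T-1))&ZT
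\end{array}
\]
The listed generator is a unit, with separable minimal polynomial modulo
$\ell$, on a factor of degree $7,5,3,7$ respectively. On the complementary
factor, $T$ and $T-1$ are units. So each triple is integral. In the first,
second and fourth rows it is independent modulo $\ell$ on the named factor. In
the third row the last vector is a unit on the cubic factor and vanishes modulo
$\ell$ on the quartic factor, where the first two are independent.

Hence $X^3YZ^{-6}\omega_T$ is primitive, and so is $\omega_{T_0}$. Since
$\eta(\eta-1)=-X^5Y^3/Z^{14}$, Lemma~\ref{lem:frames}(c) gives $\ell\nmid D$.

Now let $\ell=5$. We have $\Phi(T)-\eta_0\equiv(T-2)^5\pmod5$ and
$v_5(\Phi(2)-\eta_0)=1$. So $A\otimes\Q_5=K_5\times K_2$, with both factors
totally ramified. The formula for $\Phi'$ shows that $K_5$ has different $(5)$.
Choose a uniformizer $r$ of $K_2$ with trace zero. Then
\[
\Lambda=\{(x,-\tfrac12\Tr x+ar):x\in\OO_{K_5},\ a\in\Z_5\},
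\]
and this lattice is self-dual for $B/5$.

On $K_2$, both $T$ and $T_0$ have valuation $-\frac12$. On $K_5$, use the
generator $T$ if $5\nmid X$, and $T/X$ if $5\mid X$. The order it generates has
different $(5)$, so it is maximal. As $5\nmid YZ$, the first two rows of the
table again give primitive frames. Now Lemma~\ref{lem:frames}(c), with
$\lambda=5$, shows that $v_5(D)$ is odd.
\end{proof}

\begin{lemma}\label{lem:at3}
We have $D\equiv-1\pmod3$.
\end{lemma}

\begin{proof}
Since $3\nmid XYZ$, we can write $\eta=3e-1$ with $e\in\Z_3$. We have
$A\otimes\Q_3=\Q_3\times K_6$, and in $K_6$
\[
T^6\equiv\eta-3T-3T^5\pmod9.
\]
Thus $P=T^2+1$ satisfies $P^3=3h$, where
$h\equiv e-T+T^2+T^4-T^5\pmod3$ is a unit. So $P$ is a uniformizer, and the
ring of integers is $\OO=\Z_3[T]$. We work in $\OO/3=\F_3[T]/(T^6+1)$.

The map $x\mapsto(-\Tr x,x)$ identifies $\OO$ with a lattice in $W\otimes\Q_3$
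that is self-dual for $B/3$. By Euler's formula,
\begin{equation}\label{eq:B3}
\tfrac13B(x,y)\equiv\text{the coefficient of $T^5$ in }-T^4(T-1)^2xy .
\end{equation}

Next we locate $T_0$. The element $\varpi=3T_0$ satisfies
$5\varpi^7-35\varpi^6+63\varpi^5=288$, so it is a uniformizer of $K_6$. Its
equation shows that $\gamma=\varpi^3/3$ satisfies $\gamma^2(1-\varpi)=-1$ in
$\OO/3$.

The cubes in $\OO/3$ form the subfield $\F_9=\F_3[T^3]$. The element of this
subfield congruent to $h$ modulo $P$ is $h_0=e-T^3$, and
$h-h_0=-P(T^3-T^2+T)$. Since $\gamma=h(\varpi/P)^3$, we have
$\gamma=\gamma_0h/h_0$ with $\gamma_0\in\F_9$ and $\gamma_0^2=-1$. As
$(h/h_0)^3=1$, it follows that
\[
\varpi=1-h/h_0,\qquad \gamma=\gamma_0(1-\varpi).
\]
Then $\varpi/P\equiv h_0^{-1}\pmod P$, so $\gamma_0=h_0^{-2}$. The condition
$\gamma_0^2=-1$ forces $e\equiv\pm1$ and $\gamma_0=-eT^3$.

We have
\[
\frac1{T_0}=\frac{\varpi^2}{\gamma},\qquad
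\frac1{T_0^2}=\frac{3\varpi}{\gamma},\qquad
\frac1{T_0-1}-\frac1{T_0}-\frac1{T_0^2}=\frac9{\gamma-\varpi^2}.
\]
After a unipotent change of basis, $\omega_{T_0}=27\,y_1\wedge y_2\wedge y_3$
with $y_1\equiv\varpi^2/\gamma_0$, $y_2\equiv\varpi/\gamma_0$ and
$y_3\equiv1/\gamma_0-\varpi^2$. Explicitly:
\[
\begin{array}{c|ccc}
e&y_1&y_2&y_3\\ \hline
1&1-T^2+T^4&-1-T^3+T^4-T^5&-T-T^3-T^5\\
-1&1-T^2+T^4&-1+T-T^2+T^3&T+T^3+T^5
\end{array}
\]
Pair $1/T$, $1/T^2$, $1/(T-1)$ with these vectors using \eqref{eq:B3}. For
$e\equiv1$ and $e\equiv-1$ the matrices are, respectively,
\[
\begin{pmatrix}0&1&1\\1&1&-1\\-1&1&-1\end{pmatrix},\qquad
\begin{pmatrix}0&1&-1\\1&-1&1\\-1&-1&1\end{pmatrix}.
\]
The second has rank two. The reduced Lagrangians would then meet in a line and
lie in the same family, contrary to Lemma~\ref{lem:at7}. So $e\equiv1$.

The first matrix has determinant $1$ in $\F_3$. Hence
$\Delta(\omega_T,\omega_{T_0})$ is $3^6$ times a unit congruent to $1$. Finally
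$\eta(\eta-1)\equiv2$, so $D\equiv2\cdot(-2)\equiv-1\pmod3$.
\end{proof}

\begin{lemma}\label{lem:at2}
We have $D\equiv-1\pmod4$.
\end{lemma}

\begin{proof}
Since $Z$ is odd, exactly one of $X,Y$ is even.

If $X$ is even, write $\eta=21z^5$ with $z\in2\Z_2$. Then
\[
A\otimes\Q_2\simeq\Q_2[\mu]/(\mu^5-1)\times\Q_2(\tau),\qquad
15\tau^2-35\tau+21=0.
\]
Here $T=(\mu z+\cdots,\tau+\cdots)$, with power series over $\Z_2$ in $\mu z$
and in $z^5$. Put $\omega_X(z)=z^3\omega_T$. The same description applies to
$T_0$.

If $Y$ is even, write $\eta=1+35z^3$ with $z\in2\Z_2$. Similarly
\[
A\otimes\Q_2\simeq\Q_2[\nu]/(\nu^3-1)\times\Q_2(\vartheta),\qquad
T=(1+\nu z+\cdots,\vartheta+\cdots).
\]
Put $\omega_Y(z)=z\,\omega_T$. At $z=0$ the two frames are
\begin{align*}
\omega_X&=(\mu^{-1},0)\wedge(\mu^{-2},0)\wedge(-1,(\tau-1)^{-1}),\\
\omega_Y&=(1,\vartheta^{-1})\wedge(1,\vartheta^{-2})\wedge(\nu^{-1},0).
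\end{align*}

We claim that $c(\omega_X(z))=c(\omega_X)$ and $c(\omega_Y(z))=c(\omega_Y)$.
Let $n=5$ or $3$ accordingly, and write $\omega(z)$ for the frame. The $n$th
roots of unity act by scaling $\mu$ or $\nu$. The integral elements of trace
zero form an even unimodular lattice, and $n$ is odd. So there is an integral
frame $\omega'$, spanning a stable Lagrangian, with $\Delta(\omega(0),\omega')$
a unit. Multiplying $z$ by an $n$th root of unity multiplies
$\Delta(\omega(z),\omega')\in\Z_2[[z]]$ by a constant, which is $1$ as we see
at $z=0$. So this is a series in $z^n$, and it is constant modulo $8$ for even
$z$. This proves the claim.

Thus $\eta(\eta-1)c(\omega_T)$ equals $-21\,c(\omega_X)$ or $35\,c(\omega_Y)$.
Since $-21\equiv35\pmod8$, we obtain
\[
D=c(\omega_X)\,c(\iota\omega_X)\quad\text{or}\quad
D=c(\omega_X)\,c(\iota\omega_Y).
\]
Here $\iota$ is an isomorphism of algebras that makes the two frames opposite.

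Both algebras are $\Q_2\times E_2\times E_4$, where $E_d$ is unramified of
degree $d$. The automorphism group is generated by the two Frobenius maps. Each
changes the family and multiplies $c$ by $-5$:
\begin{itemize}
\item On $E_2$, Frobenius is the reflection in $\sqrt5$, with factor $-5$.
\item On $E_4$, it is the reflection in $\sqrt5$, with factor $-10$, times a
quarter turn $\sigma$ of a plane. The quarter turn is the product of the
reflections in $v$ and $v+\sigma v$, with factor $2$.
\end{itemize}
If $X$ is even, this gives $D=-5$ in $\Q_2^\times/\Q_2^{\times2}$.

If $Y$ is even, it shows that any one admissible $\iota$ computes $D$. Take
$\mu=(1,\zeta_5)$ and $\nu=(1,\zeta_3)$. The elements $(\tau-1)^{-1}$ and
$\varphi=\vartheta^{-1}$ are roots of $x^2-5x+15$ and $x^4+3x^3+6x^2+10x+15$.
We may choose them congruent modulo $4$ to $2-\zeta_3$ and
$1+\zeta_5+2\zeta_5^2$. Modulo $4$ the frames become
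\[
(1,0,\zeta_5^{-1})\wedge(1,0,\zeta_5^{-2})\wedge(-1,2-\zeta_3,-1),\qquad
(1,1,\varphi)\wedge(1,1,\varphi^2)\wedge(1,\zeta_3^{-1},0).
\]
Hence
\[
\Delta\equiv\det\begin{pmatrix}2&-1&1\\-1&2&1\\-1&-1&-1\end{pmatrix}
=3\pmod4 .
\]
So this $\iota$ is admissible, and again $D\equiv-1\pmod4$.
\end{proof}

\begin{proposition}\label{prop:II}
No solution satisfies \textup{(II)}.
\end{proposition}

\begin{proof}
The four lemmas give $D=\pm5$ and $D\equiv-1\pmod{12}$, which is impossible.
\end{proof}

\section{The pure fields}\label{sec:pure}

\paragraph{Provenance.}
The Frey surface and its modularity come from \cite{PVT,GP}, and the use of
rigid local systems from Darmon \cite{Darmon}. Reducible representations are
excluded through Kummer extensions, in other settings, in \cite{Darmon,BCDF}.
Our descent is modelled on Kummer's treatment of the second case of Fermat's
equation and on Kim's non-abelian method \cite{Kim}. The reduction of
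$\mu_p$-covers of a disc is standard; see \cite{Henrio}. The cochain in
Lemma~\ref{lem:kummer}(b) is an $\ell$-adic dilogarithm, as in \cite{AI,NW}.
As far as we know, the descent itself is new.

In this section we suppose that a solution has $15\mid Z$ and $7\nmid XY$. We
write
\[
F=\Q(\sqrt5),\qquad \varepsilon=\tfrac12(1+\sqrt5),\qquad \zeta=\zeta_7,
\]
and let $\chi$ be the cyclotomic character modulo $7$. Let $\theta$ be the
quadratic character of $G_F$ belonging to
$F(\sqrt{3\sqrt5\,\varepsilon})=\Q(\zeta_{15})^+$. It is unramified outside $3$
and $5$, and $\theta(\mathrm{Frob}_7)=-1$.

\subsection{The Frey surface}

Over $\U=\mathbf P^1\smallsetminus\{0,1,\infty\}$, with coordinate $t=1-u$, let
$J$ be the Jacobian of
\begin{align*}
y^2=f(x)&=5x^6-12x^5+10tx^3+t^2\\
&=(x^2-x-1)^2(5x^2-2x+1)-u(10x^3+2-u).
\end{align*}
Put $V=J[7]$. The solution gives the point $s$ with $t=-X^5/Y^3$ and
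$u=Z^7/Y^3$. We import two facts.

\begin{enumerate}
\item[(P1)] \cite{PVT}, in particular Theorems 2.1 and 2.4(1). The surface $J$
has real multiplication by $F$, which makes $V$ a local system of rank two over
$\F_{49}=\OO_F/7$. Over $F$ it is linear with determinant $\chi$, and over $\Q$
it is semilinear. Its monodromy is nontrivial unipotent at $t=1$, of order $5$
at $t=0$, and of order $3$ at $t=\infty$. The fibre $J_s$ is modular over $F$.
The representation $V_s$ is unramified outside $3,5,7$ and finite at $7$.
\item[(P2)] Level lowering \cite[Theorem~3.2.2]{BD}. Consider a modular
representation $G_F\to\mathrm{GL}_2(\overline\F_7)$ with determinant $\chi$
that is irreducible on $G_{F(\zeta)}$. Suppose that it is finite at $7$,
unramified outside $3,5,7$, and has nontrivial unipotent inertia at $3$ and
$\sqrt5$. Then it comes from a newform of parallel weight two, level $3\sqrt5$
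and trivial character.
\end{enumerate}

The curve is smooth over $\Z[1/15]$ when $t\ne0,1$. Indeed
$f'=30x^2(x^3-2x^2+t)$, and $f=-4x^4(x^2-x-1)$ at a root of the cubic. At $2$,
the model $y^2+(x^3+t)y=x^6-3x^5+2tx^3$ is singular only when $t=0$ or $1$.

Let $g$ be the generator of monodromy at $u=0$ that multiplies $u^{1/7}$ by
$\zeta$. Put $e_3=3$, $e_5=\frac52$ and $e_7=0$.

\begin{lemma}\label{lem:cusp}
Let $\ell\in\{3,5,7\}$. Over the punctured disc $v_\ell(u)>e_\ell$, the system
$V$ contains a line $V^0$ whose quotient $\overline V$ is geometrically
constant. At a $\Q_\ell$-point of this disc, $V\otimes\theta$ has the form
$\sm{\chi}{*}{0}{1}$ over the completion of $F$. In a basis with
$g=\sm1101$, the Kummer class of $*$ has valuation $v_\ell(u)-e_\ell$ modulo
$7$.
\end{lemma}

\begin{proof}
At $u=0$ the curve has nodes at $x=\varepsilon$ and at its conjugate. We have
\[
5\varepsilon^2-2\varepsilon+1=3\sqrt5\,\varepsilon,\qquad
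10\varepsilon^3+2=4\varepsilon^5 .
\]
So $G_F$ acts through $\theta$ on the two loops of the dual graph. For
$\ell=7$, the same identities show that both nodes have thickness $u$, up to a
unit.

For $\ell=3$, put $x=\varepsilon+3w$. Then $f/27$ reduces to
$5\varepsilon w^2(\sqrt5+\varepsilon w)$. The same holds at the conjugate of
$\varepsilon$, so the reduction consists of two nodal cubics.

For $\ell=5$, put $x=(1+\sqrt5\,w)/2$. Then $64f/5^{5/2}$ reduces to
$w(w^2-1)^2$, a rational curve with two nodes.

In both cases the coefficient of $u/\ell^{e_\ell}$ is a unit at the nodes. So
for each $\ell$ the family is totally degenerate over the disc, with two loops
of thickness $u/\ell^{e_\ell}$. We apply the uniformization of degenerating
Jacobians \cite[Chapter~III]{FC}. The diagonal periods are $u/\ell^{e_\ell}$
times units, and the off-diagonal period is a unit. The line $V^0$ is the
torsion of the torus, and $*$ is the Kummer class of the periods.
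\end{proof}

\begin{lemma}\label{lem:ord}
Over the $7$-adic circle $|t|=1$, the line $V^0$ extends to a subsystem on
which inertia acts by $\chi$. The quotient $\overline V$ is pulled back from
characteristic $7$, where it is the system of solutions $a$ of
\[
a^{49}=-t^{29}a .
\]
\end{lemma}

\begin{proof}
Modulo $7$, the coefficients of $x^5,x^6,x^{12},x^{13}$ in $f^3$ are
$-t^4,0,0,t$. So the Cartier operator fixes $(a+bx)\,dx/y$ exactly when
$b^7=ta$ and $a^7=-t^4b$, that is, when $b=-a^7/t^4$ and $a^{49}=-t^{29}a$. The
family is therefore ordinary for all $t\ne0$. We take $V^0$ to be the
multiplicative part of $V$. The \'etale quotient is the group of fixed
differentials.
\end{proof}

\begin{proposition}\label{prop:red}
As a representation of $G_F$, we have
$V_s\otimes\theta\simeq\sm{\chi}{*}{0}{1}$. Its stable line is $V^0$ at each of
$3,5,7$. Moreover $7\mid Z$.
\end{proposition}

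\begin{proof}
For $\ell=3,5$, the valuation $v_\ell(u)$ is a positive multiple of $7$. By
Lemma~\ref{lem:cusp}, inertia acts nontrivially and unipotently on
$V_s\otimes\theta$ at these primes.

Suppose that $V_s$ is absolutely irreducible. It stays so on $G_{F(\zeta)}$,
because that normal subgroup contains a nontrivial unipotent element. So (P2)
applies. Forms of level $3\sqrt5$ are functions on the orbits of the
icosahedral group on $\mathbf P^1(\F_9)\times\mathbf P^1(\F_5)$; see
\cite{Dem}. Each of the $15$ involutions has four fixed points, and no other
nontrivial element has any. So there are $(60+15\cdot4)/60=2$ orbits, and the
cusp forms have dimension one. They are spanned by the base change of the
elliptic curve $y^2+xy+y=x^3+x^2$ of conductor $15$. That curve has eight
points over $\F_7$, so it is supersingular at $7$. This contradicts
Lemma~\ref{lem:ord}.

Hence there is a stable line, and at $3$ and $5$ it must be $V^0$. The
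characters of the line and of the quotient in $V_s\otimes\theta$ are unramified
outside $7$. By Lemma~\ref{lem:ord}, one of them is also unramified at $7$.
That one is trivial, since $F$ has narrow class number one. It is not the
character of the line, whose value at $\mathrm{Frob}_3$ is $9\ne1$. So the line
has character $\chi$, and it equals $V^0$ at $7$ as well.

The Frobenius of $F$ at $7$ therefore acts on $\overline V_s$ by
$\theta(\mathrm{Frob}_7)=-1$. By Lemma~\ref{lem:ord} it acts by
$-t^{29}=-t^5$, where $t\in\F_7^\times$. So $t\equiv1\pmod7$, which means that
$7\mid Z$.
\end{proof}

\subsection{The rigid lift}

Put $L=\Q(\sqrt5,\zeta)$ and $\Gamma=\Gal(L/\Q)$. There is a single prime of
$L$ above $7$, so
\begin{equation}\label{eq:GL}
G_\Q=G_L\,G_7 .
\end{equation}
Let $R=\Z_7[\sqrt5,\zeta]$ and $\OO=\Z_7[\sqrt5,\zeta+\zeta^{-1}]$. Choose
$\pi\in R$ with $\pi^6=-7$ and $\zeta\equiv1+\pi\pmod{\pi^2}$. Then $\pi^2$ is
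a uniformizer of $\OO$, and $\sigma\pi$ is $\pi$ times the Teichm\"uller lift
of $\chi(\sigma)$.

The geometric monodromy of $V$ is absolutely irreducible, because no product
$\zeta_5^{\pm1}\zeta_3^{\pm1}$ equals $1$. By Hensel's lemma it lifts to
\[
\rho:\pi_1(\U_{\overline\Q})\longrightarrow\SL_2(\OO),
\]
with traces $\zeta+\zeta^{-1}$, $\zeta_5+\zeta_5^{-1}$ and $-1$ at
$t=1,0,\infty$. The local monodromies have orders $7,5,3$. The three traces
determine $\rho$ up to conjugacy, and its image spans $M_2(\OO)$.

Let $\gamma\in\pi_1(\U_\Q)$ lie over $\sigma\in G_\Q$. Then
$x\mapsto\rho(\gamma x\gamma^{-1})$ has the same three traces as
$\sigma\circ\rho$. So there is a unique ring automorphism of $M_2(\OO)$ that is
$\sigma$ on $\OO$ and sends each $\rho(x)$ to $\rho(\gamma x\gamma^{-1})$. This
defines an action of $\pi_1(\U_\Q)$ on $M_2(\OO)$, which reduces modulo $\pi^2$
to $\operatorname{End}(V)$. Let $\rho_s$ be the resulting action of $G_\Q$ at
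$s$.

\begin{lemma}\label{lem:unr}
The action $\rho_s$ is unramified outside $3,5,7$.
\end{lemma}

\begin{proof}
Let $\ell\nmid105$. The cover that trivializes $V$ is \'etale over $\U$ over
$\Z_\ell^{\rm ur}$. It is tame along the boundary by Abhyankar's lemma. Above
this cover the image of $\rho$ is a pro-$7$ group. By Grothendieck's
specialization theorem \cite[XIII]{SGA1}, $\rho$ therefore extends over
$\Z_\ell^{\rm ur}$. By uniqueness, so does the action on $M_2(\OO)$. The
intersection numbers of $s$ with $t=1,0,\infty$ are divisible by $7,5,3$
respectively. Abhyankar's lemma now shows that the fibre at $s$ is unramified,
as in \cite{DG}.
\end{proof}

Put $u=z^7/Y^3$, so that $s$ is the point $z=Z$. Since $g^7=1$, our local
systems extend across $z=0$. We take this rational point as base point and call
it $o$.

As $\OO[g]\simeq R$ is a discrete valuation ring, we can identify $\OO^2$ with
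$R$ so that $g$ is multiplication by $\zeta$. Then $V_o=R/\pi^2$ and
$V^0=\pi R/\pi^2$. Let $j:x\mapsto\bar x$ be complex conjugation on $R$. The
endomorphisms that preserve $\pi R$ are the maps $x+yj$ with $x,y\in R$, and
$\det(x+yj)=x\bar x-y\bar y$. For $n\ge1$ put
\[
\G_n=\{x+yj\in\SL_2(\OO):x\equiv1,\ y\equiv0\bmod\pi^n\}.
\]
Then $[\G_m,\G_n]\subset\G_{m+n}$, and $\G_n/\G_{n+1}$ is an $\F_7$-vector
space. The group $\G_1$ consists of the elements that act trivially on both
$V^0$ and $\overline V$. Define a homomorphism $\beta_n:\G_n\to\F_7$ by
\[
\beta_n(x+yj)=\Tr_{\F_{49}/\F_7}(y/\pi^n\bmod\pi).
\]
On $\G_1$ we also use the homomorphisms to $\F_{49}$
\[
b=\frac{x+y-1}{\pi},\qquad b'=\frac{x-y-1}{\pi}\qquad(\bmod\ \pi).
\]
In the basis $(\pi,1)$, these are the upper right entry and the lower left
entry divided by $\pi^2$. We have $b(g)=b'(g)=1$ and $\Tr(b-b')=2\beta_1$.

\subsection{The tower over the $7$-adic disc}

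A cover of the closed disc $|w|\le1$ over $\C_7$ is \emph{of \'etale type} if
it is pulled back from the reduction $\mathbf A^1_{\overline\F_7}$. Every
$\Z/7$-cover of the disc is the Kummer cover of a unit. Those of \'etale type
belong to the units $1+\pi^7H(w)$ with $H$ integral, and they reduce to
$S^7-S=\overline H(w)$. The polynomial $\overline H$ can be normalized, in a
unique way, to involve only exponents prime to $7$.

\begin{lemma}\label{lem:rot}
Let $\phi$ be a $\Z/7$-cover of the disc $|w|\le1$, and let $r$ be the rotation
$w\mapsto\zeta w$. Suppose that $r^*\phi-\phi$ is of \'etale type, with
normalized equation $S^7-S=\sum a_iw^i$. Then $\phi$ is of \'etale type on the
disc $w=\pi w'$, $|w'|\le1$, with equation $S^7-S=a_1w'$.
\end{lemma}

\begin{proof}
Let $\phi$ belong to the unit $E=1+\sum_{i\ge1}c_iw^i$, where $v_7(c_i)>0$.
Modulo $7$, the terms with $7\mid i$, including the constant term, form a
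seventh power. After dividing by it, we may assume that $v_7(c_i)\ge1$ whenever
$7\mid i$.

Let $m=\min v_7(c_i)$. Up to terms of valuation greater than $m+\frac16$,
\[
E(\zeta w)/E(w)=1+\pi\sum_{7\nmid i}ic_iw^i .
\]
Suppose that $m<1$. The leading part of the sum then has valuation less than
$\frac76$, and its exponents are prime to $7$. But if $(1+G)^7-1$ has valuation
less than $\frac76$, its leading part is that of $G^7$, whose exponents are
divisible by $7$. So $r^*\phi-\phi$ would not be of \'etale type.

Hence $m\ge1$, and $a_1$ is the residue of $c_1/\pi^6$. In $E(\pi w')$, every
term of degree at least two has valuation greater than $\frac76$. Such terms do
not affect the cover.
\end{proof}

Let $D_n$ be the disc $v_7(z)\ge n/6$ over $\C_7$, with coordinate
$w=z/\pi^n$.

\begin{proposition}\label{prop:disc}
For every $n\ge1$, we have $\rho(\pi_1(D_n,o))\subset\G_n$. The resulting
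$\G_n/\G_{n+1}$-cover is of \'etale type. Its quotient by $\beta_n$ is
$S^7-S=\lambda_nw$ with $\lambda_n\ne0$.
\end{proposition}

\begin{proof}
\emph{The case $n=1$.} By Lemma~\ref{lem:ord}, the monodromy over the circle
$|t|=1$ preserves $V^0$. It acts on $\overline V$ through the Kummer character
$\alpha$ of $t^{29}$, of order $48$. So on the cover $t=p^{48}$, $|p|=1$, the
image of $\rho$ lies in $\G_1$. Deck transformations multiply $b$ by
$\alpha^{-2}$ and $b'$ by $\alpha^2$.

Each $\F_7$-coordinate of $(b,b')$ defines a $\Z/7$-cover of this circle that
is branched only over $\mu_{48}$. It is therefore the Kummer cover of a
function
\begin{equation}\label{eq:unit}
p^m\prod_{\delta\in\mu_{48}}(p-\delta)^{m_\delta}\,(1+h(p)),\qquad |h|<1 .
\end{equation}
Lift $D_1$ to the circle so that $p=1$ at $o$. On $D_1$ we have
$v_7(u)\ge\frac76$, and $p-1$ is a constant times $z^7(1+O(u))$. Up to
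constants and seventh powers, \eqref{eq:unit} is thus congruent to $1$ modulo
$\pi^7$. So the cover is of \'etale type.

Now take the coordinate $\Tr(b-b')=2\beta_1$. The exponent $m_\delta$ is its
value on the monodromy at $\delta$. Since $2\cdot29\equiv10$ and
$7\cdot10\equiv22\pmod{48}$, we get
\[
m_\delta=\pm(\delta^{10}+\delta^{22}-\delta^{26}-\delta^{38})\in\F_7,
\]
with a sign independent of $\delta$. The exponent $m$ is invariant under deck
transformations, while the class lies in a sum of nontrivial eigenspaces. So
$m\equiv0\pmod7$. Also $m_1=0$.

For $1\le i\le48$ we have $\sum_{\delta\ne1}\delta^i/(1-\delta)=i-\frac{49}2$.
The logarithmic derivative of \eqref{eq:unit} at $p=1$ therefore reduces to
\[
\pm(10+22-26-38)=\mp32\ne0\quad\text{in }\F_7 .
\]
So on $D_1$ this cover is $S^7-S=\lambda w^7$ with $\lambda\ne0$. That is
isomorphic to $S^7-S=\lambda^{1/7}w$.

\emph{The inductive step.} Assume the statement for $n$. The fundamental group
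of $\mathbf A^1_{\overline\F_7}$ has $7$-cohomological dimension one. So the
homomorphism $\pi_1(D_n,o)\to\G_n/\G_{n+1}$ lifts to a homomorphism $\rho'$ of
\'etale type with values in $\G_n/\G_{n+2}$. The subgroup $\G_{n+1}/\G_{n+2}$
is central. Hence $\rho\equiv\rho'\phi$ modulo $\G_{n+2}$, for a homomorphism
$\phi$ to that subgroup.

The rotation $r$ acts trivially on the reduction of $D_n$, so it fixes $\rho'$.
It conjugates $\rho$ by $g^{\pm1}$, and $g(x+yj)g^{-1}=x+\zeta^2yj$. So
$r^*\phi-\phi$ is the image of $\rho\bmod\G_{n+1}$ under
\[
x+yj\longmapsto1\pm2\pi yj .
\]
It is therefore of \'etale type, and its quotient by $\beta_{n+1}$ is
$S^7-S=\pm2\lambda_nw$.

The disc $D_{n+1}$ lies in one residue class of $D_n$. So $\rho'$ is trivial on
it, and $\rho\equiv\phi$ there. Lemma~\ref{lem:rot}, applied to each coordinate
of $\phi$, gives the statement for $n+1$ with $\lambda_{n+1}=\pm2\lambda_n$.
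\end{proof}

\subsection{Two facts from Kummer theory}

Since $3^6\equiv5^6\equiv43\pmod{49}$, there is $\xi\in\Z_7$ with $\xi^7=5/3$.
It satisfies $\xi\equiv4\pmod7$. Define $\kappa:G_\Q\to\F_7$ by
$\sigma\xi=\zeta^{\kappa(\sigma)}\xi$. This cocycle vanishes on $G_7$.

\begin{lemma}\label{lem:kummer}
\begin{enumerate}
\item[(a)] Every abelian extension of $L$ of exponent $7$ that is unramified
outside $3,5,7$ and split at $7$ is contained in $L(\xi)$.
\item[(b)] Let $\kappa'$ be a Kummer cocycle of $3^a5^{a'}$, where
$a+a'\not\equiv0\pmod7$. Then there is no continuous function
$d:G_\Q\to\F_7$, unramified outside $2,3,5,7$ and zero on $G_7$, such that
\[
d(\sigma\tau)=d(\sigma)+\chi(\sigma)^2d(\tau)
+\chi(\sigma)\kappa'(\sigma)\kappa(\tau).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The field $L$ has index two in $\Q(\zeta_{35})$, which has class number one
\cite[Theorem~11.1]{Wash}. So the class number of $L$ is prime to $7$. The
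extension is therefore generated by seventh roots of $\{3,5,7\}$-units that are
seventh powers at $7$. We may treat each eigenspace of $\Gamma$ separately.

The primes $5$ and $7$ do not split in $L$, and the decomposition field of $3$
is $\Q(\sqrt{-35})$. This leaves three kinds of eigenspace.
\begin{itemize}
\item The trivial eigenspace is spanned by $3,5,7$. Only the powers of $5/3$
are seventh powers at $7$.
\item The eigenspace of $\Q(\sqrt{-35})$ is spanned by
$(1+\sqrt{-35})/(1-\sqrt{-35})$. This is congruent to $1+2\sqrt{-35}$ modulo
$7$, so it is not a seventh power at $7$.
\item The other eigenspaces consist of units. A unit that is a seventh power at
$7$ gives an unramified extension, so it is a seventh power in $L$.
\end{itemize}

(b) For a cocycle $K$ with values in $\F_7(\chi)$, consider the equation
\begin{equation}\label{eq:heis}
\Psi(\sigma\tau)=\Psi(\sigma)+\chi(\sigma)^2\Psi(\tau)
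+\chi(\sigma)\kappa(\sigma)K(\tau).
\end{equation}
If $d$ exists, then $\kappa\kappa'-d$ solves it for $K=\kappa'$. Also
$\kappa^2/2$ solves it for $K=\kappa$, and $\kappa\chi$ solves it for
$K=\chi-1$. These three solutions vanish on $G_7$. Since $a+a'\ne0$, the
cocycles $\kappa'$, $\kappa$ and $\chi-1$ span all Kummer cocycles of powers of
$3$. So for each such cocycle $K$, equation \eqref{eq:heis} has a solution that
vanishes on $G_7$ and is unramified outside $2,3,5,7$.

Two solutions with this ramification differ by a cocycle with values in
$\F_7(\chi^2)$. That cocycle vanishes on $G_{\Q(\zeta)}$, because the
$\{2,3,5,7\}$-units of $\Q(\zeta)$ modulo seventh powers have no
$\chi^{-1}$-component. Indeed the units contribute $\chi,\chi^2,\chi^4$, and the
primes contribute $1$ and $\chi^3$. Hence \emph{every} such solution vanishes
on $G_{\Q_7(\zeta)}$. We now construct one that does not.

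For $i\in\Z/7$ put
\[
a_i=\frac{(1-\zeta^i\xi)^3}{1+\zeta^i\xi}.
\]
These are $\{2,3\}$-units with product $-1/9$. We have
$\sigma a_i=a_{\sigma(i)}$, where $\sigma(i)=\chi(\sigma)i+\kappa(\sigma)$.
Choose seventh roots $\alpha_i$ of $a_i$, and write
$\sigma\alpha_i=\zeta^{k_i(\sigma)}\alpha_{\sigma(i)}$. Then
$k_i(\sigma\tau)=\chi(\sigma)k_i(\tau)+k_{\tau(i)}(\sigma)$. It follows that
$\Psi(\sigma)=\sum_i\sigma(i)k_i(\sigma)$ solves \eqref{eq:heis} for
$K=\sum_ik_i$, which is a Kummer cocycle of $-1/9$. On $G_{\Q_7(\zeta)}$, the
function $\Psi$ is the Kummer character of $\prod_{i=0}^6a_i^{\,i}$.

Write $\Z_7[\zeta]/7=\F_7[v]/(v^6)$, with $\zeta=e^v$. In this ring the seventh
powers are constants. For $x\not\equiv1\pmod7$ we have
\[
\log\frac{1-xe^{iv}}{1-x}=-\sum_{n=1}^5\Li_{1-n}(x)\frac{(iv)^n}{n!},\qquad
\Li_{-4}(x)=\frac{x(1+11x+11x^2+x^3)}{(1-x)^5}.
\]
Multiply by $i$ and sum over $i$. Only the term $n=5$ survives. So
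$\prod a_i^{\,i}$ is a constant times
\[
1+\bigl(3\Li_{-4}(4)-\Li_{-4}(-4)\bigr)\frac{v^5}{5!}.
\]
In $\F_7$ we have $\Li_{-4}(4)=3$ and $\Li_{-4}(-4)=6$, so the bracket equals
$3$. The product is not a seventh power in $\Q_7(\zeta)$, a contradiction.
\end{proof}

\subsection{The descent}

\begin{proposition}\label{prop:I}
No solution has $15\mid Z$ and $7\nmid XY$.
\end{proposition}

\begin{proof}
Put $N=6v_7(Z)$. By Proposition~\ref{prop:red}, $N\ge6$. Identify the fibres at
$s$ and $o$ by a path in $D_N$.

\medskip\noindent\emph{Step 1: a cocycle with values in $\G_1$.}
Let $G_\Q$ act on $R$ through $\Gamma$. At the point $o$, an element $\sigma$
sends $g$ to $g^{\chi(\sigma)}$, so it acts on $R\subset M_2(\OO)$ in the
natural way. It therefore acts on $M_2(\OO)$ as conjugation by
$\psi(\sigma)\sigma$, for some $\psi(\sigma)\in R^\times$. After scaling by
$\OO^\times$ we may take $\psi(\sigma)\in R\cap\G_1$.

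For $\sigma\in G_7$, it follows that $\rho_s(\sigma)$ is conjugation by
$\rho(\gamma_\sigma)\psi(\sigma)\sigma$. Here $\gamma_\sigma\in\pi_1(D_N,o)$
compares the path with its conjugate. By Proposition~\ref{prop:disc},
$\rho(\gamma_\sigma)\in\G_N$.

For $\sigma\in G_L$, Proposition~\ref{prop:red} shows that $\rho_s(\sigma)$ is
conjugation by an element of $\G_1$. By \eqref{eq:GL}, for every
$\sigma\in G_\Q$ the automorphism $\rho_s(\sigma)$ is thus conjugation by
$a(\sigma)\sigma$, for a unique
\[
a(\sigma)=x(\sigma)+y(\sigma)j\in\G_1 .
\]
The map $a$ is a cocycle. It is unramified outside $3,5,7$ by
Lemma~\ref{lem:unr}. On $G_7$ we have $y\equiv0\pmod{\pi^N}$.

\medskip\noindent\emph{Step 2: the first Kummer class.}
We claim that $\Tr(b\circ a)$ is a Kummer cocycle of $3^{n_3}5^{n_5}$, where
$n_3+n_5\not\equiv0\pmod7$. On $G_L$, the function $b\circ a$ is the entry $*$
of $V_s\otimes\theta$. Its trace is the Kummer cocycle of a number
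$3^{n_3}5^{n_5}7^{n_7}$.

For $\ell=3,5,7$, a path in the $\ell$-adic disc of Lemma~\ref{lem:cusp} gives
an isomorphism $p_\ell:V_o\to V_s$. We take for $p_7$ the identification
already made. By Proposition~\ref{prop:red}, $p_\ell$ induces a
$G_\ell$-equivariant map $\overline V_o\to\overline V_s$. The group $G_F$ acts
on both of these lines through $\theta$. So for $\ell=7$ the map is
$G_\Q$-equivariant.

Now $p_7^{-1}p_\ell$ comes from a geometric loop, so it has determinant one. It
acts on $\overline V_o$ by a scalar $\mu_\ell\in\F_{49}^\times$ that commutes
with $G_\ell$. As $\ell$ does not split in $F$, the group $G_\ell$ contains
elements that conjugate $\F_{49}$. So $\mu_\ell\in\F_7^\times$. Conjugation by
$p_7^{-1}p_\ell$ multiplies $*$ by $\mu_\ell^{-2}$, and $7\mid v_\ell(u)$.
Lemma~\ref{lem:cusp} therefore gives $n_\ell\equiv-2e_\ell\mu_\ell^{-2}$. Thus
\[
n_7\equiv0,\qquad n_3+n_5\equiv\mu_3^{-2}+2\mu_5^{-2}\pmod7 .
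\]
The last expression is a sum of two nonzero squares in $\F_7$, so it is not
zero. This proves the claim.

\medskip\noindent\emph{Step 3: $y\equiv0\pmod{\pi^N}$ on all of $G_\Q$.}
Suppose not. Let $m<N$ be the largest integer such that $y\equiv0\pmod{\pi^m}$
on $G_\Q$. Put $\varphi=y/\bar x$. Since $3m\ge m+2$, the cocycle relation for
$a$ gives
\[
\varphi(\sigma\tau)\equiv\varphi(\sigma)
+\frac{x(\sigma)}{\bar x(\sigma)}\,\sigma\varphi(\tau)\pmod{\pi^{m+2}} .
\]
In $R/\pi^2=\F_{49}[\pi]/(\pi^2)$, write
$\varphi/\pi^m=\varphi_0+\varphi_1\pi$ and $x=1+x_1\pi$. Then
\begin{align}
\varphi_0(\sigma\tau)&=\varphi_0(\sigma)+\chi(\sigma)^m\,\sigma\varphi_0(\tau),
\label{eq:phi0}\\
\varphi_1(\sigma\tau)&=\varphi_1(\sigma)+\chi(\sigma)^{m+1}\sigma\varphi_1(\tau)
+2x_1(\sigma)\chi(\sigma)^m\,\sigma\varphi_0(\tau).\label{eq:phi1}
\end{align}
The cocycle $\varphi_0$ is nonzero, vanishes on $G_7$, and is unramified
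outside $3,5,7$. By Lemma~\ref{lem:kummer}(a) and \eqref{eq:GL}, it equals
$e\kappa$ for some $e\in\F_{49}^\times$. Equation \eqref{eq:phi0} then gives
$\chi(\sigma)^m\sigma(e)=\chi(\sigma)e$ for all $\sigma$. This forces
$e\in\F_7$ and $m\equiv1\pmod6$. In particular $m+2\le N$, so $\varphi_1$
vanishes on $G_7$.

If $m>1$ then $x_1=b\circ a$. If $m=1$ then $x_1=b\circ a-e\kappa$. In either
case Step~2 shows that $\kappa'=\Tr(2x_1)$ satisfies the hypothesis of
Lemma~\ref{lem:kummer}(b). Taking traces in \eqref{eq:phi1}, we find that
$d=e^{-1}\Tr\varphi_1$ is a function excluded by that lemma.

\medskip\noindent\emph{Step 4: an unramified character.}
Since $6\mid N$, Step~3 shows that
\[
\beta(\sigma)=\Tr_{\F_{49}/\F_7}\bigl(y(\sigma)/\pi^N\bmod\pi\bigr)
\]
is a homomorphism $G_\Q\to\F_7$. It is unramified outside $3,5,7$. It is also
unramified at $3$ and $5$, because $\Z_3^\times$ and $\Z_5^\times$ have no
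quotient of order $7$.

On $G_7$ we have $\beta(\sigma)=\beta_N(\rho(\gamma_\sigma))$. The coordinate
$w=z/\pi^N$ on $D_N$ is defined over $\Q_7$, and $\beta_N$ is invariant under
conjugation by $\psi(\sigma)\sigma$. So the cover $S^7-S=\lambda_Nw$ of
Proposition~\ref{prop:disc} descends to a $\Z/7$-cover over $\Q_7$ that splits
at $o$. The restriction of $\beta$ to $G_7$ is the character of its fibre at
$s$.

Galois invariance of the normalized equation gives $\lambda_N\in\F_7^\times$. A
descent that splits at $o$ is unique, so it is the lift to $\Z_7$ of this
Artin--Schreier cover. At $s$ the coordinate $w$ is a unit of $\Z_7$. The fibre
at $s$ thus reduces to $S^7-S=c$ with $c\in\F_7^\times$. It is the unramified
extension of $\Q_7$ of degree seven.

So $\beta$ is a nontrivial character of $G_\Q$ that is unramified at every
prime. This contradicts Minkowski's theorem.
\end{proof}

\section{Proof of the main theorem}

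\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:input}, a solution satisfies (I) or (II).
Proposition~\ref{prop:I} rules out (I), and Proposition~\ref{prop:II} rules out
(II).
\end{proof}

\section{Imported results and computation}

Apart from standard theory, the proof rests on Theorem~\ref{thm:input}, the
identification of the exceptional field with $A_{32/81}$, and the facts (P1)
and (P2). Theorem~\ref{thm:input}, (P1) and (P2) are also inputs to \cite{Cho}.
The identification can be checked from the formula printed after
Theorem~\ref{thm:input}. To our knowledge \cite{DS,Putz,Zer,PVT,GP} have not
appeared in refereed journals, and we know the first three only through the
account in \cite{Cho}.

Machine computation enters only through Theorem~\ref{thm:input} and that
identification. The decisive calculations of Sections~\ref{sec:exc} and
\ref{sec:pure} are:
\begin{itemize}
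\item the three matrices in Lemmas~\ref{lem:at3} and \ref{lem:at2};
\item four coefficients of $f^3$ modulo $7$, in Lemma~\ref{lem:ord};
\item the congruence $32\not\equiv0\pmod7$, in Proposition~\ref{prop:disc};
\item two values of $\Li_{-4}$ in $\F_7$, in Lemma~\ref{lem:kummer}.
\end{itemize}

\section{Concluding remarks}

Both arguments use a cover that the septic field alone does not record. For the
exceptional field, a double cover separates a solution from the parameter
$32/81$. For the pure fields no finite cover can suffice, because of the trivial
triples. There a pro-$7$ tower replaces the Jacobian of Chabauty's method, and
the arithmetic needed to control it is cyclotomic.

Section~\ref{sec:pure} does not use Theorem~\ref{thm:input}. It would be
interesting to know whether similar descents at $3$ and $5$ can replace the
Chabauty computations of Dahmen and Siksek.

\end{document}
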